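\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Sym}{\R^{2\times2}_{\rm sym}}
\newcommand{\Iso}{W^{2,2}_{{\rm iso},\e}(\Omega;\R^3)}
\newcommand{\A}{\mathcal{A}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[An elementary derivation of the energy of a narrow ribbon]
{An elementary derivation of the energy of\\ anisotropic and naturally twisted ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freddi, Hornung, Mora, and Paroni computed the $\Gamma$-limit, for vanishing width, of the
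bending energy of an inextensible anisotropic ribbon with a natural curvature and a curved
reference configuration. We give a short and self-contained proof of their theorem, under the
same hypotheses. The recovery sequence is a chain of finitely many explicit cylinders, joined
by rigid motions at places where they are flat. This removes from the argument the construction
of a developable surface along a framed curve, together with the smoothing and the
transversality condition that it requires. No abstract relaxation theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A thin elastic ribbon bends much more easily than it stretches. It is therefore modelled as an
isometric immersion of a narrow planar strip, with an energy that is quadratic in the difference
between its second fundamental form and a natural curvature. When the width $\e$ is small, one
would like to replace this energy by a functional of a framed curve.

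For an isotropic rectangular strip without natural curvature, such a functional was proposed by
Sadowsky \cite{Sa} and formally justified by Wunderlich \cite{Wu}. Freddi, Hornung, Mora, and
Paroni showed in \cite{FHMP1} that the $\Gamma$-limit differs from Sadowsky's functional where
twisting prevails over bending. In \cite{FHMP2} they determined the $\Gamma$-limit for an arbitrary
anisotropic material, in the presence of natural curvature, and for strips with curved centerline
and variable width. Boundary conditions on the short sides were later included in \cite{FHMP3} for
the isotropic rectangle, and by Savar\'e \cite{Sav} in the general case.

In this paper we give a simpler proof of the main result of \cite{FHMP2}, restated below as
Theorem~\ref{Gamma}. As in \cite{FHMP2}, no boundary conditions are imposed.

The substantial part of the theorem is the existence of a recovery sequence. In \cite{FHMP2} the
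constraint of zero Gauss curvature is first relaxed, by means of a general theorem on integral
functionals and the computation of a bipolar function. The resulting curvature fields are
approximated by regular fields $\lambda\,p\otimes p$ whose rulings $p^\perp$ are transversal to the
centerline. For each of these, an ordinary differential equation is solved for an adapted frame,
the rulings are shown to define a bi-Lipschitz chart, and an isometry is constructed in this chart.
Finally, the limit of the frames is computed. The proofs in \cite{FHMP3,Sav} refine this scheme and
retain its geometric step.

We observe that the direction of the rulings need not vary continuously, so that \emph{cylinders
suffice}. A constant curvature $\lambda\,p\otimes p$ is realized by an explicit cylinder, defined on
the whole plane. We switch its curvature off near the two ends of a piece of the centerline, which
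for almost every $p$ produces an arbitrarily small error in $L^2$. Consecutive cylinders are then
flat near their junction, and a rigid motion makes them coincide on a small disc. Once the ribbon
is narrower than these discs, the pieces form a single isometry. In this way every step function
with zero determinant is approximately the curvature of a narrow ribbon. No chart has to be
inverted, no differential equation has to be solved, and transversality is never checked.
Moreover, the frames need not be followed during the construction: the compactness lemma already
shows that the weak limit of the curvatures determines the limit ribbon up to a rigid motion.

Several ingredients are taken from earlier work. The compactness statement, the lower bound by two
convex quadratic forms, and the plan of relaxing first and constructing isometries afterwards come
from \cite{FHMP1,FHMP2}. The null directions of the two quadratic forms appear in the proof of
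\cite[Proposition~5.1]{FHMP2}. Savar\'e \cite[Section~3]{Sav} used them to split a matrix into two
singular matrices of equal energy, and to laminate step functions explicitly.
Lemma~\ref{split} and Proposition~\ref{laminate} are a short version of his argument. Ribbons made
of planar and cylindrical pieces go back to Sadowsky's construction of a developable M\"obius band
\cite{Sa}, and the fine oscillations of a particular twisted ribbon are described in \cite{PT}. What
is new here, to our knowledge, is the use of such pieces to prove the general upper bound
(Section~\ref{sec_cyl}).

Sections~\ref{sec_energy} and~\ref{sec_resc} introduce the energy and its rescaled form.
Section~\ref{sec_comp} contains the compactness lemma and the statement of the theorem. The
determinant constraint is relaxed in Section~\ref{sec_relax}, the cylinders are constructed in
Section~\ref{sec_cyl}, and the proof is completed in Section~\ref{sec_proof}. Only textbook facts
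on Lebesgue and Sobolev spaces are used without proof.

\section{The bending energy of a ribbon}\label{sec_energy}

Let $I=(-\ell/2,\ell/2)$ and $\Omega=I\times(-1/2,1/2)$. Functions on $I$ are also regarded as
functions on $\Omega$ independent of $x_2$, and $\R^2$ is identified with
$\R^2\times\{0\}\subset\R^3$. Greek indices take the values $1,2$.

Let $\chi:\R^2\to\R^2$ be an injective $C^2$ map that preserves orientation, that is,
$\det\nabla\chi>0$, and satisfies $|\partial_1\chi(t,0)|=1$ for all $t$. We set
$$
\chi_\e(x):=\chi(x_1,\e x_2),\qquad S_\e:=\chi_\e(\Omega),\qquad B(t):=\chi(t,0).
$$
Thus $S_\e$ is the reference configuration and $B$ is its centerline. The matrices
$D^\e(x):=\nabla\chi(x_1,\e x_2)$ and $D(t):=\nabla\chi(t,0)$ have columns $D^\e_\alpha$ and
$D_\alpha$. As $\e\to0$,
\begin{equation}\label{De}
\chi_\e\to B\ \text{ uniformly on }\overline\Omega,\qquad D^\e\to D\ \text{ in }C^1(\overline\Omega).
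\end{equation}

An \emph{isometry} of an open set $U\subset\R^2$ is a map $u\in W^{2,2}_{\rm loc}(U;\R^3)$ with
$\partial_\alpha u\cdot\partial_\beta u=\delta_{\alpha\beta}$. Its normal and its second fundamental
form are $\nu_u:=\partial_1u\wedge\partial_2u$ and
$(A_u)_{\alpha\beta}:=\nu_u\cdot\partial_\alpha\partial_\beta u$. A \emph{rigid motion} is a map
$z\mapsto Pz+b$ with $P\in SO(3)$ and $b\in\R^3$. Composing $u$ with a rigid motion does not change
$A_u$. We recall two classical identities.

\begin{lemma}\label{gauss}
Every isometry satisfies $\partial_\alpha\partial_\beta u=(A_u)_{\alpha\beta}\,\nu_u$ and
$\det A_u=0$ a.e.
\end{lemma}

\begin{proof}
The expression $\partial_\alpha\partial_\beta u\cdot\partial_\gamma u$ is symmetric in
$(\alpha,\beta)$ and antisymmetric in $(\beta,\gamma)$, hence zero. This is the first identity. For
$v,w\in W^{1,2}_{\rm loc}(U;\R^3)$ we have, by smooth approximation,
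$$
\partial_1v\cdot\partial_2w-\partial_2v\cdot\partial_1w
=\partial_1(v\cdot\partial_2w)-\partial_2(v\cdot\partial_1w)
$$
in the sense of distributions. For $v=\partial_1u$ and $w=\partial_2u$, the left-hand side is
$\det A_u$ and the right-hand side vanishes.
\end{proof}

Let $\K$ be a symmetric positive definite linear map of $\Sym$, let $Q(M):=\frac12\K M\cdot M$, and
let $A^{\rm nat}_\e\in L^2(S_\e;\Sym)$ be the natural curvature. The energy of an isometry
$u\in W^{2,2}(S_\e;\R^3)$ is
$$
E_\e(u):=\frac1\e\int_{S_\e}Q(A_u-A^{\rm nat}_\e)\,dx.
$$

\section{The rescaled energy and the moving frame}\label{sec_resc}

Write $y=u\circ\chi_\e$ and $\nabla_\e y:=(\partial_1y\,|\,\e^{-1}\partial_2y)$. The map $\chi_\e$ is
a $C^2$ diffeomorphism up to the boundary, and $\nabla_\e y=(\nabla u\circ\chi_\e)D^\e$. Hence $u$ is
an isometry in $W^{2,2}(S_\e;\R^3)$ if and only if $y$ belongs to
$$
\Iso:=\big\{y\in W^{2,2}(\Omega;\R^3):\ (\nabla_\e y)^T\nabla_\e y=(D^\e)^TD^\e\text{ a.e.}\big\}.
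$$
With such a $y$ we associate
$$
M_y:=A_u\circ\chi_\e\in L^2(\Omega;\Sym),\qquad
R_y:=(\partial_1u\,|\,\partial_2u\,|\,\nu_u)\circ\chi_\e\in W^{1,2}(\Omega;SO(3)).
$$
The rescaled second fundamental form $A_{y,\e}$ of \cite{FHMP2} equals $(D^\e)^TM_yD^\e$. With
$M^\circ_\e:=A^{\rm nat}_\e\circ\chi_\e$, the energy becomes
$$
J_\e(y):=\int_\Omega Q(M_y-M^\circ_\e)\det D^\e\,dx=E_\e(u).
$$

As in \cite{FHMP2}, we assume that $(D^\e)^TM^\circ_\e D^\e\to A^\circ$ in $L^2(\Omega)$ for some
$A^\circ\in L^2(I;\Sym)$. Equivalently,
\begin{equation}\label{Mo}
M^\circ_\e\to M^\circ:=D^{-T}A^\circ D^{-1}\quad\text{in }L^2(\Omega;\Sym).
\end{equation}
By \eqref{De} and \eqref{Mo}, $J_\e(y_\e)$ stays bounded as $\e\to0$ if and only if $M_{y_\e}$ stays
bounded in $L^2(\Omega)$. In that case the inequality $|Q(X)-Q(Y)|\le C(|X|+|Y|)|X-Y|$ gives
\begin{equation}\label{freeze}
J_\e(y_\e)=\int_\Omega Q(\widetilde M_\e-M^\circ)\det D\,dx+o(1)
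\quad\text{whenever }\|\widetilde M_\e-M_{y_\e}\|_{L^2(\Omega)}\to0.
\end{equation}

For $m\in\R^2$ let $\Lambda(m):=e_3\otimes m-m\otimes e_3$. These are exactly the skew $3\times3$
matrices whose $(2,1)$ entry vanishes. If $R=(\partial_1u\,|\,\partial_2u\,|\,\nu_u)$ and $a\in\R^2$,
then $R^T\partial_aR$ is skew, and by Lemma~\ref{gauss} its $\beta$-th column is $(A_ua)_\beta\,e_3$.
Therefore $\partial_aR=R\Lambda(A_ua)$, and the chain rule yields
\begin{equation}\label{frame}
\nabla_\e y=(R_yD^\e_1\,|\,R_yD^\e_2),\qquad
\partial_1R_y=R_y\Lambda(M_yD^\e_1),\qquad
\partial_2R_y=\e\,R_y\Lambda(M_yD^\e_2).
\end{equation}

\section{Compactness and the limit functional}\label{sec_comp}

The class $\A$ of limit configurations consists of the triples $d=(d_1,d_2,d_3)$ of fields in
$W^{1,2}(I;\R^3)$ such that, a.e.\ in $I$,
\begin{equation}\label{classA}
d_\alpha\cdot d_\beta=D_\alpha\cdot D_\beta,\qquad
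d_3=\frac{d_1\wedge d_2}{|d_1\wedge d_2|},\qquad
d_1'\cdot(d_3\wedge d_1)=D_1'\cdot(e_3\wedge D_1).
\end{equation}

\begin{lemma}\label{frames}
A triple $d$ belongs to $\A$ if and only if $d=(RD_1,RD_2,Re_3)$, where $R\in W^{1,2}(I;SO(3))$ and
$R'=R\Lambda(m)$ for some $m\in L^2(I;\R^2)$. In this case $d_\alpha'\cdot d_3=m\cdot D_\alpha$.
\end{lemma}

\begin{proof}
Since $\det D>0$, the first two conditions in \eqref{classA} mean that $d=(RD_1,RD_2,Re_3)$ with
$R(t)\in SO(3)$. Since $D$ is $C^1$, we have $d\in W^{1,2}$ if and only if $R\in W^{1,2}$. Then
$X:=R^TR'$ is skew and $d_\alpha'=R(XD_\alpha+D_\alpha')$, so that
$$
d_1'\cdot(d_3\wedge d_1)-D_1'\cdot(e_3\wedge D_1)=XD_1\cdot(e_3\wedge D_1)=X_{21}.
$$
The third condition thus means that $X=\Lambda(m)$ for some $m$. Finally,
$d_\alpha'\cdot d_3=\Lambda(m)D_\alpha\cdot e_3=m\cdot D_\alpha$.
\end{proof}

The fields $R$ and $m$ are determined by $d$, and we denote them by $R_d$ and $m_d$. Given $d\in\A$
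and $y\in W^{2,2}(I;\R^3)$ with $y'=d_1$, the relevant notion of convergence is
\begin{equation}\label{conv}
y_\e\weak y\ \text{ in }W^{2,2}(\Omega;\R^3),\qquad
\nabla_\e y_\e\weak(d_1\,|\,d_2)\ \text{ in }W^{1,2}(\Omega;\R^{3\times2}).
\end{equation}
Part (a) of the next lemma is the compactness statement of \cite[Lemma~4.1]{FHMP2}. Part (b) will
identify the limit of the recovery sequence.

\begin{lemma}\label{compact}
Let $y_\e\in\Iso$ satisfy $\limsup_{\e\to0}J_\e(y_\e)<\infty$.
\begin{enumerate}[\rm(a)]
\item There are $d\in\A$ and $M\in L^2(\Omega;\Sym)$ with $MD_1=m_d$ such that, along a subsequence,
$M_{y_\e}\weak M$ in $L^2(\Omega)$ and $R_{y_\e}\to R_d$ in $L^2(\Omega)$. If $y'=d_1$ and constants are
added to $y_\e$ so that $\int_\Omega(y_\e-y)\,dx=0$, then \eqref{conv} holds along this subsequence.
\item Let $d\in\A$ and $y'=d_1$, and suppose that $M_{y_\e}\weak M$ in $L^2(\Omega)$ with $MD_1=m_d$.
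Then \eqref{conv} holds after each $y_\e$ is composed with a suitable rigid motion.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The fields $M_{y_\e}$ are bounded in $L^2$. By \eqref{frame}, the fields $R_{y_\e}$ are bounded in
$W^{1,2}$ and $\partial_2R_{y_\e}\to0$ in $L^2$. Along a subsequence, $M_{y_\e}\weak M$ in $L^2$, and
$R_{y_\e}\to R$ weakly in $W^{1,2}$ and strongly in $L^2$, with $R\in W^{1,2}(I;SO(3))$. The second
equation in \eqref{frame} passes to the limit and gives $R'=R\Lambda(MD_1)$. In particular, $MD_1$ is
independent of $x_2$. By Lemma~\ref{frames}, $d:=(RD_1,RD_2,Re_3)$ belongs to $\A$ and $m_d=MD_1$. The
first equation in \eqref{frame} and \eqref{De} give $\nabla_\e y_\e\weak(d_1\,|\,d_2)$ in $W^{1,2}$.
Hence $\nabla y_\e\weak(d_1\,|\,0)=\nabla y$ in $W^{1,2}$, and \eqref{conv} follows from the Poincar\'e
inequality.

(b) Rotate $y_\e$ so that the minimum of $\|PR_{y_\e}-R_d\|_{L^2(\Omega)}$ over $P\in SO(3)$ is attained
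at the identity. Then translate it so that $\int_\Omega(y_\e-y)\,dx=0$. Neither operation changes
$M_{y_\e}$. By (a), every subsequence has a further subsequence along which $R_{y_\e}\to R$ in $L^2$,
where $R'=R\Lambda(m_d)$. Since $\Lambda(m_d)$ is skew, $(R_dR^T)'=0$, that is, $R_d=PR$ for a constant
$P\in SO(3)$. By minimality,
$$
\|R_{y_\e}-R_d\|_{L^2(\Omega)}\le\|PR_{y_\e}-R_d\|_{L^2(\Omega)}\to0 .
$$
So the limit provided by (a) is always the given $d$, and \eqref{conv} holds for the whole sequence.
\end{proof}

We now define the limit energy. Let
$$
\alpha^\pm:=\sup\{\alpha>0:\ Q(M)\pm\alpha\det M\ge0\ \text{ for all }M\in\Sym\}.
$$
For $t\in I$ and $\mu,\tau\in\R$, with $D$ and $A^\circ$ evaluated at $t$, set
\begin{multline*}
\overline Q(t,\mu,\tau):=\min\Big\{Q\big(D^{-T}(A-A^\circ)D^{-1}\big)\det D
+\frac{\alpha^+(\det A)^++\alpha^-(\det A)^-}{\det D}:\\
A=\begin{pmatrix}\mu&\tau\\ \tau&\gamma\end{pmatrix},\ \gamma\in\R\Big\},
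\end{multline*}
where $s^\pm:=\max\{\pm s,0\}$. For $d\in\A$ let
$$
J(d):=\int_I\overline Q(t,d_1'\cdot d_3,d_2'\cdot d_3)\,dt .
$$

\begin{theorem}[{\cite[Theorem~4.4]{FHMP2}}]\label{Gamma}
Let $d\in\A$ and let $y\in W^{2,2}(I;\R^3)$ satisfy $y'=d_1$.
\begin{enumerate}[\rm(i)]
\item If $y_\e\in\Iso$ satisfy \eqref{conv}, then $\liminf_{\e\to0}J_\e(y_\e)\ge J(d)$.
\item There exist $y_\e\in\Iso$ satisfying \eqref{conv} and $\lim_{\e\to0}J_\e(y_\e)=J(d)$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec_proof}.

\section{Relaxation of the determinant constraint}\label{sec_relax}

Consider the quadratic forms $q_\pm(M):=Q(M)\pm\alpha^\pm\det M$ and the function
$$
W(M):=Q(M)+\alpha^+(\det M)^++\alpha^-(\det M)^-=\max\{q_+(M),q_-(M)\}.
$$

\begin{lemma}\label{split}
The function $W$ is convex, and $Q(M)\le W(M)\le C|M|^2$. Every $M\in\Sym$ is a convex combination of
two matrices $M_1,M_2\in\Sym$ with $\det M_i=0$ and $W(M_i)=W(M)$.
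\end{lemma}

\begin{proof}
On the compact set $\{Q=1\}$ the determinant has a negative minimum, at some $Z_+$, and a positive
maximum, at some $Z_-$. By homogeneity, $\alpha^\pm=1/|\det Z_\pm|$. Hence $q_\pm\ge0$ and
$q_\pm(Z_\pm)=0$. Nonnegative quadratic forms are convex, so the first assertion follows.

Suppose that $\det M>0$. The function $s\mapsto q_+(M+sZ_+)$ is affine and nonnegative, hence constant.
The quadratic polynomial $s\mapsto\det(M+sZ_+)$ is positive at $0$ and has leading coefficient
$\det Z_+<0$, so it has roots $s_1<0<s_2$. Then $M$ lies between the matrices $M_i:=M+s_iZ_+$, and
$W(M_i)=q_+(M_i)=q_+(M)=W(M)$. If $\det M<0$, use $q_-$ and $Z_-$ instead. If $\det M=0$, take
$M_1=M_2=M$.
\end{proof}

For $M\in L^2(\Omega;\Sym)$ we define
$$
G(M):=\int_\Omega g(x_1,M(x))\,dx,\qquad
g(t,M):=\big(W(M)-\K M\cdot M^\circ(t)+Q(M^\circ(t))\big)\det D(t).
$$
By Lemma~\ref{split}, $G$ is convex and continuous on $L^2$, hence weakly lower semicontinuous. Note
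that
\begin{equation}\label{g}
g(t,M)=\big(Q(M-M^\circ(t))+\alpha^+(\det M)^++\alpha^-(\det M)^-\big)\det D(t).
\end{equation}

\begin{lemma}\label{min}
Let $d\in\A$. Then $G(M)\ge J(d)$ for every $M\in L^2(\Omega;\Sym)$ with $MD_1=m_d$, and equality holds
for some such $M$ that is independent of $x_2$.
\end{lemma}

\begin{proof}
Set $\mu:=d_1'\cdot d_3$ and $\tau:=d_2'\cdot d_3$. By Lemma~\ref{frames}, the symmetric solutions of
$MD_1(t)=m_d(t)$ are the matrices
$$
M_\gamma(t):=D(t)^{-T}\begin{pmatrix}\mu(t)&\tau(t)\\ \tau(t)&\gamma\end{pmatrix}D(t)^{-1},
\qquad\gamma\in\R .
$$
Let $h_t(\gamma):=g(t,M_\gamma(t))$. By \eqref{g}, $\overline Q(t,\mu(t),\tau(t))=\min h_t$, which proves
the inequality.

Since $\det M_\gamma$ is affine in $\gamma$, \eqref{g} also shows that $h_t$ is strictly convex and
coercive. Its unique minimizer $\gamma(t)$ is measurable in $t$, because $\gamma(t)>a$ if and only if
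$h_t(r)<h_t(a)$ for some rational $r>a$. The field $M(t):=M_{\gamma(t)}(t)$ satisfies
$c\,|M-M^\circ|^2\le h_t(\gamma(t))\le h_t(0)$ with $c>0$, and $t\mapsto h_t(0)$ is integrable. Thus
$M\in L^2(I;\Sym)$ and $G(M)=J(d)$.
\end{proof}

By a \emph{step function} we mean a function that is constant on each interval of a finite partition
of $I$.

\begin{proposition}\label{laminate}
For every $M\in L^2(I;\Sym)$ there are step functions $N_n:I\to\Sym$ such that $\det N_n=0$,
$N_n\weak M$ in $L^2$, and $G(N_n)\to G(M)$.
\end{proposition}

\begin{proof}
Divide $I$ into $n$ equal intervals, and let $\Pi_n$ be the orthogonal projection in $L^2$ that replaces
a function by its average on each of them. Then $\Pi_n\varphi\to\varphi$ for every $\varphi\in L^2$. On
each interval write $\Pi_nM=\theta M_1+(1-\theta)M_2$ as in Lemma~\ref{split}. Let $N_n$ be $M_1$ on the
first fraction $\theta$ of the interval and $M_2$ on the rest. Then
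$$
\det N_n=0,\qquad \Pi_nN_n=\Pi_nM,\qquad W(N_n)=W(\Pi_nM)\to W(M)\ \text{ in }L^1(I).
$$
In particular, $(N_n)$ is bounded in $L^2$, and for every $\varphi\in L^2(I;\Sym)$
$$
\int_I(N_n-M)\cdot\varphi\,dt=\int_I(N_n-M)\cdot(\varphi-\Pi_n\varphi)\,dt\to0 .
$$
Hence $N_n\weak M$. The terms of $g$ other than $W$ are affine in $M$, so $G(N_n)\to G(M)$.
\end{proof}

\section{Cylinders along a curve}\label{sec_cyl}

Let $p\in\R^2$ be a unit vector, $p^\perp:=e_3\wedge p$, and $f\in C^\infty(\R)$. Let $\phi$ be a
primitive of $f$, and define the \emph{cylinder} $v:\R^2\to\R^3$ by
\begin{equation}\label{cyl}
v(x):=\int_0^{p\cdot x}\big(\cos\phi(s)\,p+\sin\phi(s)\,e_3\big)\,ds+(p^\perp\cdot x)\,p^\perp .
\end{equation}
With $\phi$ evaluated at $p\cdot x$, the derivatives $\partial_pv=\cos\phi\,p+\sin\phi\,e_3$ and
$\partial_{p^\perp}v=p^\perp$ are orthonormal, and $\nu_v=-\sin\phi\,p+\cos\phi\,e_3$. Thus $v$ is a
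smooth isometry, and
\begin{equation}\label{Acyl}
A_v(x)=f(p\cdot x)\,p\otimes p .
\end{equation}
If $f$ vanishes near $p\cdot x$, then $v$ is affine near $x$.

\begin{lemma}\label{piece}
Let $[a,b]\subset\overline I$ with $a<b$, let $N\in\Sym$ with $\det N=0$, and let $\delta>0$. There is a
cylinder $v$ that is affine near $B(a)$ and near $B(b)$, and satisfies
$\|A_v\circ B-N\|_{L^2(a,b)}<\delta$.
\end{lemma}

\begin{proof}
Write $N=\lambda\,p\otimes p$ with $|p|=1$. For a unit vector $\xi$ consider the set
$$
T_\xi:=\big\{t\in(a,b):\ \xi\cdot B(t)=\xi\cdot B(a)\ \text{ or }\ \xi\cdot B(t)=\xi\cdot B(b)\big\}.
$$
Since $B$ is injective, each $t\in(a,b)$ belongs to $T_\xi$ for at most four vectors $\xi$. By Fubini's
theorem, $T_\xi$ is a null set for almost every $\xi$. After an arbitrarily small change of $p$, and
hence of $N$, we may therefore assume that $T_p$ is a null set.

Choose $f_k\in C^\infty(\R)$, with $|f_k|\le|\lambda|$, that vanish near the two values $p\cdot B(a)$ and
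$p\cdot B(b)$ and equal $\lambda$ at distance larger than $1/k$ from both. The corresponding cylinders
$v_k$ are affine near $B(a)$ and near $B(b)$. By \eqref{Acyl}, $A_{v_k}(B(t))\to N$ for every
$t\in(a,b)\setminus T_p$. By dominated convergence, $v=v_k$ has the required properties for large $k$.
\end{proof}

\begin{proposition}\label{glue}
Let $N:I\to\Sym$ be a step function with $\det N=0$, and let $\delta>0$. For every sufficiently small
$\e$ there is $y_\e\in\Iso$ with $\|M_{y_\e}-N\|_{L^2(\Omega)}<\delta$.
\end{proposition}

\begin{proof}
Let $t_0<\dots<t_k$ be a partition of $I$ such that $N$ is constant on each $(t_{j-1},t_j)$.
Lemma~\ref{piece} gives cylinders $v_1,\dots,v_k$ such that $v_j$ is affine near $B(t_{j-1})$ and near
$B(t_j)$, and
\begin{equation}\label{error}
\sum_{j=1}^k\|A_{v_j}\circ B-N\|_{L^2(t_{j-1},t_j)}^2<\delta^2 .
\end{equation}
Any two affine isometries of $\R^2$ into $\R^3$ differ by a rigid motion. Composing $v_2,\dots,v_k$ in
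turn with rigid motions, we can thus arrange that $v_{j+1}=v_j$ on an open disc $U_j$ centered at
$B(t_j)$, for $1\le j<k$. This does not affect \eqref{error}. Define
$$
y_\e:=v_j\circ\chi_\e\quad\text{on }[t_{j-1},t_j]\times[-\tfrac12,\tfrac12].
$$
For small $\e$, the map $\chi_\e$ sends the segment $\{t_j\}\times[-\frac12,\frac12]$ into $U_j$, so the
two adjacent formulas agree in a neighborhood of this segment. Hence
$y_\e\in C^2(\overline\Omega;\R^3)$, and $y_\e\in\Iso$ because each $v_j$ is an isometry. On the $j$-th
rectangle, $M_{y_\e}=A_{v_j}\circ\chi_\e$ converges uniformly to $A_{v_j}\circ B$ as $\e\to0$. The claim
follows from \eqref{error}.
\end{proof}

\section{Proof of the $\Gamma$-convergence theorem}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{Gamma}\,{\rm(i)}]
We may assume that the lower limit is finite and, along a subsequence, that it is a limit. By
Lemma~\ref{compact}(a) and the uniqueness of the weak limit of $\nabla_\e y_\e$, a further subsequence
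satisfies $M_{y_\e}\weak M$ with $MD_1=m_d$. Since $\det M_{y_\e}=0$ by Lemma~\ref{gauss}, formulas
\eqref{freeze} and \eqref{g} give $J_\e(y_\e)=G(M_{y_\e})+o(1)$. By the weak lower semicontinuity of $G$
and Lemma~\ref{min},
\[
\lim_{\e\to0}J_\e(y_\e)\ge G(M)\ge J(d). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gamma}\,{\rm(ii)}]
By Lemma~\ref{min} there is $M\in L^2(I;\Sym)$ with $MD_1=m_d$ and $G(M)=J(d)$. Let $N_n$ be the step
functions given by Proposition~\ref{laminate}. By Proposition~\ref{glue} there is a strictly decreasing
sequence $\e_n\to0$ such that, for $\e_{n+1}<\e\le\e_n$, we can choose $y_\e\in\Iso$ with
$$
\|M_{y_\e}-N_n\|_{L^2(\Omega)}<1/n .
$$
For these $\e$ we write $n=n(\e)$, and for $\e>\e_1$ we take $y_\e:=\chi_\e$. As $\e\to0$ we have
$n(\e)\to\infty$, so $M_{y_\e}\weak M$ in $L^2(\Omega)$. Since $\det N_n=0$, formulas \eqref{freeze} and
\eqref{g} give
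$$
J_\e(y_\e)=G(N_{n(\e)})+o(1)\to G(M)=J(d).
$$
By Lemma~\ref{compact}(b), \eqref{conv} holds after each $y_\e$ is composed with a rigid motion, which
leaves its energy unchanged.
\end{proof}

\begin{example}
Let $Q(M)=|M|^2$, $A^\circ=0$, and $\chi(x)=x$, so that $W(M)=|M|^2+2|\det M|$. For a straight ribbon
with uniform twist, $\mu=0$ and $\tau$ is constant. The optimal field in Lemma~\ref{min} and its
splitting are
$$
\begin{pmatrix}0&\tau\\ \tau&0\end{pmatrix}
=\frac12\begin{pmatrix}\tau&\tau\\ \tau&\tau\end{pmatrix}
+\frac12\begin{pmatrix}-\tau&\tau\\ \tau&-\tau\end{pmatrix}.
$$
The recovery sequence consists of short cylindrical pieces, bent alternately up and down and separated
by flat regions, with rulings at $\pm45^\circ$ to the centerline. Both matrices on the right have energy
$4\tau^2$, which is the value of the corrected Sadowsky density found in \cite{FHMP1}.
\end{example}

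\end{document}
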